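\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ps}{\mathbf P_s}

\begin{document}

\title[A short proof of Andrews' conjecture]
{A short proof of Andrews' conjecture on partitions with no short sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a model of Holroyd, Liggett, and Romik, the $n$th of a sequence of
independent events fails with probability $e^{-ns}$. Andrews conjectured, and
Kane and Rhoades proved, an asymptotic formula for the probability that no $k$
consecutive events fail. We give a short proof of this formula, with relative
error $O_k(s^{1/k})$. We solve the underlying recurrence exactly, once for each
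$k$th root of unity, and add up the solutions.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The following model arose in the work of Holroyd, Liggett, and Romik \cite{HLR}
on bootstrap percolation and integer partitions. Fix $k\ge2$. For $0<s<1$,
consider independent events $C_1,C_2,\dots$ with $\Ps(C_n)=1-e^{-ns}$, and write
$$A_k=\bigcap_{n\ge1}\left(C_n\cup C_{n+1}\cup\dots\cup C_{n+k-1}\right)$$
for the event that no $k$ consecutive ones fail. It is shown in \cite{HLR} that
$\log\Ps(A_k)\sim-\lambda_k/s$, where $\lambda_k:=\frac{\pi^2}{3k(k+1)}$.
Andrews \cite{And} predicted the behavior of the probability itself.

\begin{conjecture}[Andrews]\label{conj}
As $s\downarrow0$, the quantity $s^{1/2}e^{\lambda_k/s}\,\Ps(A_k)$ tends to a
finite positive limit.
\end{conjecture}

Andrews settled the case $k=2$ by means of a mock theta function. For general
$k$, Bringmann and Mahlburg \cite{BM} determined $\Ps(A_k)$ up to a power of $s$.
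Kane and Rhoades \cite{KR} then proved the conjecture, with limit
$\sqrt{2\pi}/k$ and relative error $O_k(s^{1/(2k+3)})$. They diagonalize slowly
varying transfer matrices, estimate the products of the eigenvalues and of the
changes of basis, and treat the first matrices by a separate combinatorial
argument. A second proof, by Bringmann, Kane, Parry, and Rhoades \cite{BKPR},
yields a complete expansion in powers of $s^{1/k}$. It rests on a $q$-series
identity of Andrews, the inversion of theta functions, and the asymptotics of
the $q$-gamma function and of Wright's generalized Bessel function.

We give a short proof of the theorem of Kane and Rhoades, in the following
stronger form.

\begin{theorem}\label{thm:main}
For every $k\ge2$, as $s\downarrow0$,
$$\Ps(A_k)=\frac{\sqrt{2\pi}}{k}\,s^{-\frac12}
\exp\left(-\frac{\pi^2}{3k(k+1)s}+O_k\left(s^{\frac1k}\right)\right).$$
\end{theorem}

This error term also follows from the expansion in \cite{BKPR}, which shows that
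the exponent $1/k$ is best possible. Our contribution is the proof. The only
result it quotes is the classical estimate
\begin{equation}\label{eq:eta}
\prod_{m\ge1}\left(1-e^{-ms}\right)
=\sqrt{\frac{2\pi}{s}}\,\exp\left(-\frac{\pi^2}{6s}+O(s)\right)
\qquad(s\downarrow0),
\end{equation}
a weak form of the transformation law of the Dedekind $\eta$-function
\cite[\S118]{Rad}.

Theorem \ref{thm:main} has an equivalent form for partitions. Let $G_k(q)$ be
the generating function for partitions in which no $k$ consecutive integers all
occur as parts. By \cite[\S4]{HLR}, dividing $\Ps(A_k)$ by the product in
\eqref{eq:eta} gives $G_k(e^{-s})$. Hence
$$G_k(e^{-s})=\frac1k\exp\left(\frac{\pi^2}{6s}\left(1-\frac{2}{k(k+1)}\right)
+O_k\left(s^{\frac1k}\right)\right).$$

\section{The Approach}\label{sec:approach}

\subsection{Setup}
Throughout, $q=e^{-s}$, the letter $\zeta$ denotes a $k$th root of unity, and
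implied constants depend only on $k$ unless otherwise marked. For $1\le i\le k$
put
$$c_i:=\Ps\bigl(A_k\cap(C_1\cup\dots\cup C_i)\bigr).$$
Thus $c_i\ge0$, and $c_k=\Ps(A_k)$ is the number we want.

Write $[j]_x:=1+x+\dots+x^{j-1}$. For $x=\zeta t$ with $t\ge0$, define
$$f(x):=\frac{[k]_x}{[k+1]_x}=1-\frac{x^k}{[k+1]_x},\qquad
\Phi(x):=\prod_{m\ge1}f(q^mx),\qquad
w(x):=\frac{\Phi(x)}{[k+1]_x}.$$
The denominators do not vanish. This is clear if $\zeta=1$, and otherwise
$(1-\zeta t)[k+1]_{\zeta t}=1-\zeta t^{k+1}\ne0$. Since $f(x)=1+O(|x|^k)$ near
$0$, the product converges, and for fixed $s$ both $\Phi(x)$ and $w(x)$ tend to
$1$ as $x\to0$. For $t>0$ we have $0<f(t)<1$ and $w(t)>0$. Finally, set
$$M_n(\zeta):=\sum_{x\in\zeta q^{\Z}}x^n\,w(x)\quad(n\ge1),\qquad
L:=f(1)\,\Phi(1)^2\sum_{\ell\in\Z}q^{\ell(\ell+1)/2},$$
where $\zeta q^{\Z}=\{\zeta q^m:m\in\Z\}$. Convergence is checked in
Lemma \ref{lem:growth}.

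\subsection{Method of Computation}
The event $A_k$ is governed by the recurrence
\begin{equation}\label{eq:rec}
u_{n+k}=(q^{-n}-1)\,(u_n+u_{n+1}+\dots+u_{n+k-1})\qquad(n\ge1).
\end{equation}
Each sequence $M_n(\zeta)$ solves it, and its growth as $n\to\infty$ is easy to
read off. In Section \ref{sec:exact} this gives $k$ exact linear equations for
$c_1,\dots,c_k$, one for each $\zeta$. In Section \ref{sec:moments} we show that
$M_i(\zeta)$ is close to $\zeta^iM_i(1)$ when $s$ is small. Adding the equations
therefore cancels $c_1,\dots,c_{k-1}$ and leaves $kc_k\approx L$. This is
carried out in Section \ref{sec:proof}.

The recurrence \eqref{eq:rec} is a scalar form of the matrix recursion in
\cite{KR}, and equivalent recurrences appear in \cite{HLR,BM}. Solving a
recurrence by the moments of a weight that obeys a first-order equation is the
$q$-analogue of a classical method of Laplace. Quotients of products in the
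bases $q^k$ and $q^{k+1}$, like $\Phi$, occur in \cite{And,BKPR}. The pair
$(tf(t),f(t))$ parametrizes the curve $X^k-X^{k+1}=Y^k-Y^{k+1}$ of \cite{HLR};
compare the evaluation of their integral in \cite{AEPR}. A sum over $k$th roots
of unity is also used in \cite{KR}, there to select every $k$th term of an
exponential series.

\section{Exact Solutions of the Recurrence}\label{sec:exact}

In this section $s$ is fixed.

\begin{proposition}\label{prop:exact}
We have
$$\sum_{i=1}^kc_i\,M_i(\zeta)=
\begin{cases}L&\text{if }\zeta=1,\\ 0&\text{if }\zeta\ne1.\end{cases}$$
\end{proposition}

This follows by combining the next three lemmas.

\begin{lemma}\label{lem:prob}
Every complex solution of \eqref{eq:rec} satisfies
$$\lim_{n\to\infty}q^{n(n+1)/2}\,u_{n+k}=\sum_{i=1}^kc_iu_i.$$
\end{lemma}

\begin{proof}
By linearity we may assume that $u_i=1$ for one $i\le k$ and that the other
$k-1$ initial values are $0$. Iterating \eqref{eq:rec} gives
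$$u_{n+k}=\sum_S\ \prod_{m\in S}(q^{-m}-1),$$
where $S$ runs over the sets $\{n_1<\dots<n_r\}$ with $1\le n_1\le i$, $n_r=n$,
and $n_{j+1}-n_j\le k$ for all $j<r$. Multiplied by $q^{1+2+\dots+n}$, the term
indexed by $S$ becomes
$$\prod_{m\in S}(1-q^m)\prod_{m\le n,\ m\notin S}q^m,$$
which is the probability that $S=\{m\le n: C_m\text{ occurs}\}$. So for $n\ge k$,
$$q^{n(n+1)/2}\,u_{n+k}=\Ps\bigl(B_n\cap C_n\cap(C_1\cup\dots\cup C_i)\bigr),$$
where $B_n$ is the event that no $k$ consecutive events among $C_1,\dots,C_n$
fail. Since $B_n$ decreases to $A_k$ and $\Ps(C_n)\to1$, the limit is $c_i$.
\end{proof}

\begin{lemma}\label{lem:growth}
The series $M_n(\zeta)$ converge absolutely. As $n\to\infty$, the quantity
$q^{n(n+1)/2}M_{n+k}(\zeta)$ tends to $L$ if $\zeta=1$, and to $0$ otherwise.
\end{lemma}

\begin{proof}
Since $w(x)\to1$ as $x\to0$, the terms with $|x|\le1$ converge absolutely and
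their sum is bounded uniformly in $n\ge1$. They do not affect the limit. The
other terms have $x=\zeta q^{-j}$ with $j\ge1$. If $\zeta\ne1$, then $\Phi(x)$
contains the factor $f(\zeta)=0$, so
\begin{equation}\label{eq:vanish}
w(\zeta q^{-j})=0\qquad(\zeta\ne1,\ j\ge1),
\end{equation}
and we are done. If $\zeta=1$, the symmetry $f(1/t)=tf(t)$ gives
\begin{equation}\label{eq:reflect}
\Phi(q^{-j})=q^{j(j-1)/2}\,f(1)\,\Phi(1)\prod_{m=1}^{j-1}f(q^m).
\end{equation}
Also $[k+1]_{q^{-j}}=q^{-jk}[k+1]_{q^j}$. Hence
$w(q^{-j})=q^{jk+j(j-1)/2}a_j$, where $0<a_j<1$ and $a_j\to f(1)\Phi(1)^2$ as
$j\to\infty$. This proves convergence. These terms contribute
$$\sum_{j\ge1}q^{n(n+1)/2-jn+j(j-1)/2}\,a_j
=\sum_{\ell<n}q^{\ell(\ell+1)/2}\,a_{n-\ell}$$
to $q^{n(n+1)/2}M_{n+k}(1)$, and this tends to $L$ by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:solve}
For each $\zeta$, the sequence $u_n=M_n(\zeta)$ solves \eqref{eq:rec}.
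Moreover, $M_k(1)=1$.
\end{lemma}

\begin{proof}
The relation $\Phi(x)=f(qx)\Phi(qx)$ says that
$$[k+1]_x\,w(x)=[k]_{qx}\,w(qx).$$
Multiply by $x^n$ and sum over $\zeta q^{\Z}$, a set invariant under
$x\mapsto qx$. We obtain
$$u_n+\dots+u_{n+k}=q^{-n}(u_n+\dots+u_{n+k-1}),$$
which is \eqref{eq:rec}. Next,
$t^kw(t)=(1-f(t))\Phi(t)=\Phi(t)-\Phi(t/q)$, so the series $M_k(1)$ telescopes.
Its value is $1$, because as $j\to\infty$ we have $\Phi(q^j)\to1$ and, by
\eqref{eq:reflect}, $\Phi(q^{-j})\to0$.
\end{proof}

\section{Comparing the Solutions}\label{sec:moments}

We abbreviate the positive numbers $M_n(1)$ to $M_n$. The estimates in this
section are uniform in $0<s<1$.

\begin{proposition}\label{prop:compare}
For $1\le i\le k$ and every $\zeta$,
$$M_i(\zeta)=\left(\zeta^i+O\left(s^{\frac1k}\right)\right)M_i.$$
\end{proposition}

We first bound the ratio of consecutive moments.

\begin{lemma}\label{lem:ratio}
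For each $n\ge1$ we have $M_{n+1}\ll_{k,n}s^{1/k}M_n$.
\end{lemma}

\begin{proof}
The weight $w$ is positive on $q^{\Z}$, so by the Cauchy--Schwarz inequality the
ratios $M_{m+1}/M_m$ are nondecreasing in $m$. With $r=M_{n+1}/M_n$, it follows
that $M_{n+k-j}\le r^{-j}M_{n+k}$ for $1\le j\le k$. Inserting this in
\eqref{eq:rec} gives
$$1\le(e^{ns}-1)\left(r^{-1}+\dots+r^{-k}\right).$$
Therefore $r^j\le k(e^{ns}-1)$ for some $1\le j\le k$, and so
$r\ll_{k,n}s^{1/j}\le s^{1/k}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
We may assume that $\zeta\ne1$. We claim that
\begin{equation}\label{eq:weight}
|w(\zeta t)-w(t)|\ll\left(t+\frac{t^{k+1}}{s}\right)w(t)
\qquad(t\in q^{\Z}).
\end{equation}
For $t>1$ this is immediate from \eqref{eq:vanish}. For $t\le1$, put
$v_m=(q^mt)^{k+1}\in(0,1)$. Since $f(x)=(1-x^k)/(1-x^{k+1})$ for $|x|<1$, and
$\zeta^k=1$,
$$\frac{w(\zeta t)}{w(t)}
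=\frac{[k+1]_t}{[k+1]_{\zeta t}}\ \prod_{m\ge1}\frac{1-v_m}{1-\zeta v_m}.$$
The first quotient is $1+O(t)$, as its denominator has no zero for $0\le t\le1$.
Each factor of the product has modulus at most $1$. It is also $1+O(v_m)$, as
$1-\zeta v$ has no zero for $0\le v\le1$. Numbers $z_m$ in the closed unit disc
satisfy $|\prod z_m-1|\le\sum|z_m-1|$, and $\sum v_m\le t^{k+1}/s$. So the
product has modulus at most $1$ and equals $1+O(t^{k+1}/s)$. This proves
\eqref{eq:weight}.

Multiply \eqref{eq:weight} by $t^i$ and sum over $t\in q^{\Z}$. By
Lemma \ref{lem:ratio},
$$|M_i(\zeta)-\zeta^iM_i|\ll M_{i+1}+\frac{M_{i+k+1}}{s}\ll s^{\frac1k}M_i.
\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Add the $k$ equations of Proposition \ref{prop:exact} and apply
Proposition \ref{prop:compare}. Since the $c_i$ are nonnegative, we get
$$L=\sum_{i=1}^kc_iM_i\sum_{\zeta^k=1}\zeta^i
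+O\left(s^{\frac1k}\sum_{i=1}^kc_iM_i\right).$$
The sum over $\zeta$ is $0$ for $i<k$ and $k$ for $i=k$, so the main term is
$kc_kM_k=k\,\Ps(A_k)$. The sum in the error term equals $L$, by the case
$\zeta=1$ of Proposition \ref{prop:exact}. Thus
\begin{equation}\label{eq:PL}
\Ps(A_k)=\frac Lk\left(1+O\left(s^{\frac1k}\right)\right).
\end{equation}

It remains to evaluate $L$. Applying \eqref{eq:eta} at $ks$ and at $(k+1)s$
gives
$$f(1)\,\Phi(1)^2
=\frac{k}{k+1}\prod_{m\ge1}\left(\frac{1-q^{km}}{1-q^{(k+1)m}}\right)^2
=\exp\left(-\frac{\pi^2}{3k(k+1)s}+O(s)\right).$$
The function $e^{-sy^2/2}$ has total variation $2$ on the real line, so its sum
over $\Z+\frac12$ differs from its integral by at most $2$. Hence
$$\sum_{\ell\in\Z}q^{\ell(\ell+1)/2}
=e^{s/8}\sum_{y\in\Z+\frac12}e^{-sy^2/2}
=\sqrt{\frac{2\pi}{s}}\left(1+O\left(s^{\frac12}\right)\right).$$
The product of the last two displays is $L$. Since $s^{1/2}\le s^{1/k}$, the
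theorem follows from \eqref{eq:PL}. \qed

\end{document}
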